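\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Logical error rate of the surface code]
{Exact asymptotics for the logical error rate of the surface code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that minimum-weight decoding of the rotated surface code fails, when the physical error rate $p$ is fixed and the distance $d$ grows. For all sufficiently small $p$ we prove that this probability is asymptotic to $C\sqrt d\,\Lambda^{-(d+1)/2}$, where $\Lambda=2/(27p)+O(1)$. In particular, the error suppression factor $\Lambda$ exists as a limit, and the customary purely exponential ansatz is off by a factor $\sqrt d$. A law of the same form holds, per round, in the presence of measurement errors. The proof rests on an exact operator renewal equation for the generating function of the complementary gap.
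\end{abstract}
\maketitle

\section{Introduction and setting}
Estimates of the resources needed for fault-tolerant quantum computation depend on how fast the logical error rate of a code decreases with its distance $d$. For the surface code one usually assumes a law of the form $C\Lambda^{-(d+1)/2}$. The \emph{suppression factor} $\Lambda$, measured as the ratio of the error rates at distances $d$ and $d+2$, is a standard figure of merit in experiments, see \cite{Go}. The purpose of this work is to determine the true asymptotic law in two standard noise models.

Let $d\ge3$ be odd and let $T\ge1$. The decoding graph for bit flips in the rotated surface code has the vertices
\[
(i,y,t),\qquad 0\le i,y\le d,\quad 1\le t\le T,\quad i+y\text{ even}.
\]
\emph{Space edges} join $(i,y,t)$ to $(i+1,y\pm1,t)$ and represent the $d^2$ qubits in round $t$. \emph{Time edges} join $(i,y,t)$ to $(i,y,t+1)$ for $0<i<d$ and represent measurements. The vertices with $i=0$ are contracted to one point $s_-$, and those with $i=d$ to one point $s_+$. The error set $E$ contains every edge independently with probability $p$. The case $T=1$ is the model with perfect measurements, and $T>1$ is the phenomenological model of \cite{DKLP}.

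Write $\partial\gamma$ for the set of vertices of odd degree in an edge set $\gamma$, and $\oplus$ for the symmetric difference. The decoder observes the syndrome $\partial E\setminus\{s_-,s_+\}$ and returns a smallest edge set $E\oplus\gamma$ with this syndrome. It succeeds if $\partial\gamma=\emptyset$ and fails if $\partial\gamma=\{s_-,s_+\}$. Put $w_E(\gamma)=|E\oplus\gamma|-|E|=|\gamma|-2|\gamma\cap E|$ and
\begin{equation}\label{gap}
\Delta=\min_{\partial\gamma=\{s_-,s_+\}}w_E(\gamma)-\min_{\partial\gamma=\emptyset}w_E(\gamma).
\end{equation}
The number $|\Delta|$ is a function of the syndrome, known as the complementary gap. If ties between the two classes are decided by a fair coin, the failure probability is
\[
P_{d,T}=\PP(\Delta<0)+\tfrac12\PP(\Delta=0).
\]
For $T=1$ the graph is bipartite and $\Delta$ is odd, so all minimum-weight decoders have the same failure probability.

Dennis, Kitaev, Landahl and Preskill \cite{DKLP} obtained exponential upper bounds by counting self-avoiding walks, and Fowler \cite{Fo} extended them to noisy circuits. Bravyi and Vargo \cite{BV} defined the decay rate as the limit of $-d^{-1}\log P$ and estimated it numerically. Recent bounds on this rate can be found in \cite{AEBWM}. Closest to our results are the papers on the opposite order of limits, $p\to0$ with $d$ fixed, where one has to count failing errors of minimal weight. Beverland, Brown, Kastoryano and Marolleau \cite{BBKM} showed for the rotated code on a torus that this number has a growth constant between $2+\sqrt2$ and $\sqrt{27/2}$, and conjectured that the upper value is correct. Regev, Dilley and Bennink \cite{RDB} compute the planar number by a recursion. Their estimates for the failure probability are tight when $pd\ll1$. Exact formulas at fixed $p$ are known for the toric code conditioned on an empty syndrome \cite{ERBDW}, where no disorder is present. Without this conditioning, we know of no earlier result that identifies the failure probability up to a bounded factor or proves that the ratios defining $\Lambda$ converge.

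The difficulty at fixed $p$ is that errors have positive density everywhere, and both minima in \eqref{gap} depend on them in a non-local and non-monotone way. We shall nevertheless derive an exact renewal equation for the generating function of $\Delta$. Its kernel converges beyond the dominant singularity, so the asymptotics can be read off from a resolvent. This general scheme is that of Ornstein--Zernike theory \cite{CI}, and an operator version was used for persistence probabilities in \cite{HKW}. We define the irreducible pieces by inclusion--exclusion, as is done for Boolean cumulants \cite{SW} and in the lace expansion \cite{BS}. No results of these papers are needed below.

The paper is organised as follows. Section~\ref{s:res} contains the results. In Section~\ref{s:ren} we construct the renewal equation and estimate its kernel. In Section~\ref{s:an} we study the resolvent and complete the proofs. Section~\ref{s:dis} discusses the scope of the method.

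\section{Exact asymptotics for failure probabilities}\label{s:res}
There is an absolute constant $p_0>0$ for which the following three statements hold. Throughout, $d$ runs over odd integers.

\begin{theorem}\label{t:1}
There are positive functions $C_1,\Lambda_1$ on $(0,p_0]$ such that
\[
P_{d,1}=C_1(p)\sqrt d\,\Lambda_1(p)^{-(d+1)/2}\bigl(1+O(d^{-1/2})\bigr)
\]
uniformly in $p\in(0,p_0]$. Moreover,
\[
\Lambda_1(p)=\frac2{27p}+O(1),\qquad C_1(p)=\frac1{\sqrt{54\pi}}+O(p).
\]
\end{theorem}

In particular, $P_{d,1}/P_{d+2,1}\to\Lambda_1(p)$. By uniformity we may also let $p\to0$ first. Hence the number of failing errors of weight $(d+1)/2$ is asymptotic to $\sqrt{d/(54\pi)}\,(27/2)^{(d+1)/2}$, which gives the planar counterpart of the conjecture in \cite{BBKM}. The value $2/27\approx0.0741$ may be compared with the value $0.0733$ fitted in \cite{RDB}.

\begin{theorem}\label{t:2}
There are positive functions $C_2,\Lambda_2$ on $(0,p_0]$ such that, for every fixed $p\in(0,p_0]$ and uniformly in $d\le T\le1.1^d$,
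\[
P_{d,T}=C_2(p)\,T\sqrt d\,\Lambda_2(p)^{-(d+1)/2}\bigl(1+O(d^{-1/2})\bigr).
\]
Moreover, $\Lambda_2(p)=\frac2{27p}(1+O(\sqrt p))$.
\end{theorem}

The proof gives the same formula, with other constants $C_2$, for $\PP(\Delta<0)$ and $\PP(\Delta\le0)$. Thus neither $\Lambda_2$ nor the order $T\sqrt d$ of the prefactor depends on how ties are broken.

\begin{theorem}\label{t:3}
In the setting of either theorem there is $\beta=\frac2{3p}(1+O(\sqrt p))$ such that, for every fixed integer $k\ge1$ (odd if $T=1$),
\[
\lim_{d\to\infty}\PP\bigl(\Delta<0\bigm||\Delta|=k\bigr)=\frac1{1+\beta^k}.
\]
\end{theorem}

So the log-odds of success become exactly linear in the gap, with a slope smaller than the nominal value $\log\frac{1-p}p$. A rescaling of this kind was observed numerically, for circuit noise, in \cite{GNBJ}.

\section{A renewal equation for the gap}\label{s:ren}
We treat both models together. In the setting of Theorem~\ref{t:1} we put $m=1$, drop the time coordinate and write $\xi=y$. In that of Theorem~\ref{t:2} we put $m=2$ and $\xi=(y,t)$. The letters $c,C$ and the $O$-symbols stand for absolute constants. We always assume $p\le p_0$, and $p_0$ will be decreased finitely many times. Set $\eps=\sqrt p$ and
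\[
M_d(v)=\EE\bigl[(v/\eps)^{d-\Delta}\bigr],\qquad v\in\mathbb C,\quad \tfrac12\le|v|\le1.
\]

\subsection{Marked paths and cuts}
Equip $\ZZ\times\ZZ^m$ with all space edges and, if $m=2$, all time edges. This lattice has two components, distinguished by the parity of $i+y$. A \emph{plane} is a set $\{i\}\times\ZZ^m$, and a \emph{column} is the set of edges between two consecutive planes. A \emph{box} $H\subset\ZZ^m$ is a product of finite intervals whose $y$-interval has at least two points.

A \emph{slab} of width $n$ consists of the edges of one component lying in $[i_0,i_0+n]\times H$, except for the time edges in the two end planes. It has terminals $s_-,s_+$ in its left and right end planes. Each terminal is either a vertex or a \emph{side}, that is, the whole end plane contracted to a point. Paths and circuits are self-avoiding, and a cycle is an edge set with empty boundary. These three notions refer to the contracted graph, whereas ``connected'' and ``meet'' always refer to the lattice.

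Define $\Delta$ in a slab by \eqref{gap}. A path from $s_-$ to $s_+$ is \emph{optimal} if it is contained in a minimiser of the first minimum. Let $N\ge1$ be the number of optimal paths and put
\[
X(\pi,E)=\mathbf 1\{\pi\text{ is optimal}\}\,N^{-1}(v/\eps)^{n-\Delta}.
\]
Then $\sum_\pi X(\pi,E)=(v/\eps)^{n-\Delta}$.

A \emph{marked path} $(\pi,F)$ is a path from $s_-$ to $s_+$ which meets the end planes only at its endpoints, together with a set $F\subset\pi$ of marked edges. For a pair $(\pi,E)$ we take $F=E\cap\pi$. The \emph{excess} of $\pi$ is $e(\pi)=|\pi|-n$. An inner vertex of $\pi$ is a \emph{cut} if it is the only vertex of $\pi$ in its plane, the preceding edge is marked, and the following edge is not. We denote the number of cuts by $k$.

A set $S$ of cuts divides $\pi$ into parts. We regard each part in its own slab, with the elements of $S$ as vertex terminals and with $E$ restricted to that slab. Let $X_S$ be the product of the values of $X$ for the parts, and define
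\[
Y(\pi,E)=\sum_S(-1)^{|S|}X_S .
\]
The cuts of a part are exactly the cuts of $\pi$ inside it. M\"obius inversion therefore gives
\begin{equation}\label{mob}
X=\sum_S\ \prod_{\text{parts determined by }S}Y .
\end{equation}
Removing an optimal path from a minimiser leaves a cycle, so $\Delta\ge w_E(\pi)$ if $\pi$ is optimal. Applying this to all parts we get $|X_S|\le|v/\eps|^{2|F|-e(\pi)}$, and hence
\begin{equation}\label{Ybd}
p^{|F|}\,|Y(\pi,E)|\le2^k(2\eps)^{e(\pi)}.
\end{equation}

We now sum the weights $\EE[Y(\pi,E);E\cap\pi=F]$ over marked paths in slabs of width $n$. We require the first edge to be unmarked if $s_-$ is a vertex, and the last edge to be marked if $s_+$ is a vertex. According to the terminals, we obtain
\begin{itemize}
\item $K^H[n](\xi,\xi')$, for paths from $(0,\xi)$ to $(n,\xi')$;
\item $L^H[n](\xi)$, for paths from the left side to $(n,\xi)$;
\item $R^H[n](\xi)$, for paths from $(0,\xi)$ to the right side;
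\item $J^H[n]$, for paths from side to side, summed over both components.
\end{itemize}
Put $K^H=K^H(x,v)=\sum_nx^nK^H[n]$, and define $L^H,R^H$ in the same way. For the code itself, $H$ is $\{0,\dots,d\}$ or $\{0,\dots,d\}\times\{1,\dots,T\}$, and the map $y\mapsto d-y$ exchanges the two components. The slabs of different parts have no common edge, so their errors are independent. Taking expectations in \eqref{mob} we obtain, with $(f,g)=\sum_\xi f(\xi)g(\xi)$,
\begin{equation}\label{ren}
2M_d(v)=J^H[d]+[x^d]\,\bigl(L^H,(I-K^H)^{-1}R^H\bigr).
\end{equation}

\subsection{Locality of the decoding problem}
We next show that $Y$ usually vanishes. Given $(\pi,E)$, call a circuit $\Gamma$ \emph{light} if $w_E(\Gamma)\le0$ or $w_{E\oplus\pi}(\Gamma)\le0$. Let $U$ be the union of $\pi$ and all light circuits. The \emph{cluster} $\cA$ is the union of those connected components of $U$ which meet both terminals.

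We call $(\pi,E)$ \emph{regular} if $\cA$ is connected and no light circuit passes through two sides. This is automatic if one terminal is a vertex. A cut is \emph{clean} if it is the only vertex of $\cA$ in its plane.

\begin{lemma}\label{l:loc}
{\rm(a)} If $(\pi,E)$ is regular, then $X(\pi,E)$ does not change when the slab is replaced by a subgraph containing $\cA$.

{\rm(b)} If some cut is clean, then $Y(\pi,E)=0$.
\end{lemma}
\begin{proof}
(a) Every light circuit is connected, so it lies either in $\cA$ or in $U\setminus\cA$. A cycle minimising $w_E$ or $w_{E\oplus\pi}$ is an edge-disjoint union of circuits of nonpositive weight. The minimising cycles are therefore exactly the unions of a minimising cycle in $\cA$ and one in $U\setminus\cA$.

The sets with boundary $\{s_-,s_+\}$ are the sets $\pi\oplus\gamma$ with $\gamma$ a cycle, and $w_E(\pi\oplus\gamma)=w_E(\pi)+w_{E\oplus\pi}(\gamma)$. Since $w_E$ and $w_{E\oplus\pi}$ agree outside $\pi$, the contributions of $U\setminus\cA$ cancel in \eqref{gap}. An optimal path lies in $U$ and meets both terminals, so it lies in $\cA$. Thus $\Delta$ and the optimal paths can be computed in $\cA$. The same holds for any subgraph containing $\cA$, because its cluster is again $\cA$.

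(b) Let $z$ be a clean cut. Every path in $U$ between the terminals passes through $z$. A circuit through two sides consists of two such paths without common inner vertices. Hence $(\pi,E)$ is regular.

The cluster is the union of a left part $\cA_-$ and a right part $\cA_+$, which share only $z$. By parity, a subset of $\cA$ is a cycle exactly when its two parts are cycles. It has boundary $\{s_-,s_+\}$ exactly when they have boundaries $\{s_-,z\}$ and $\{z,s_+\}$. So $\Delta$ is the sum of the gaps in $\cA_-$ and $\cA_+$, and the optimal paths are the concatenations of optimal paths. The sets $\cA_\pm$ contain the clusters of the two parts of $\pi$. By (a), $X_\emptyset=X_{\{z\}}$.

If $z\notin S$, then the cluster of the part containing $z$ is a subset of $\cA$, so $z$ is clean for this part as well. Hence $X_S=X_{S\cup\{z\}}$, and the terms of $Y$ cancel in pairs.
\end{proof}

For an edge set $B$ let $o(B)=|(B\setminus\pi)\cap E|$. A set $B\supset\pi$ is a \emph{witness of cost} $q=e(\pi)+2o(B)$ if it is connected and $|B|\le3(n+q)$. If both terminals are sides, we allow up to three components, each meeting the left side. The path $\pi$ is itself a witness.

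\begin{lemma}\label{l:wit}
{\rm(a)} If one terminal is a vertex, every edge of $\cA$ lies in a witness.

{\rm(b)} If no cut is clean, there is a witness of cost at least $k/12$.
\end{lemma}
\begin{proof}
For a closed interval $I$ with integer ends and of length $|I|$, let $|I|+e(I)$ be the number of edges of $\pi$ in $I\times H$. Let $k(I)$ be the number of cuts there. Then $e(I)$ is nonnegative and increasing in $I$, and its sum over disjoint intervals is at most $e(\pi)$.

Let $\Gamma$ be a circuit with $w_{E^*}(\Gamma)\le0$, where $E^*\in\{E,E\oplus\pi\}$. Let $I$ be the range of its first coordinate, and let $k^\circ$ count the cuts over the interior of $I$. The circuit crosses every column over $I$ at least twice. Each of the $k^\circ$ cuts supplies a different edge of $\pi\setminus E^*$, namely the following edge if $E^*=E$ and the preceding one otherwise. Therefore
\begin{equation}\label{circ}
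|I|\le\tfrac12|\Gamma|\le|\Gamma\cap\pi\cap E^*|+o(\Gamma)\le|I|+e(I)-k^\circ+o(\Gamma).
\end{equation}
If $\Gamma$ does not meet $\pi$, we even have $1\le|I|\le|\Gamma|/2\le o(\Gamma)$.

Suppose that $e(I)=o(\Gamma)=0$. Then \eqref{circ} shows that $k^\circ=0$ and that $\Gamma$ consists of two edges in every column over $I$, one of them in $\pi$. If a cut lies over an end of $I$, both edges of the adjacent column must end at this cut. So in this case $\Gamma$ meets the plane of a cut at most in the cut itself.

A \emph{chain} is a sequence $\Gamma_1,\dots,\Gamma_r$ of light circuits in which consecutive circuits meet, other pairs do not, and only $\Gamma_1$ may meet $\pi$. Let $W$ be its union and let $I$ be the range of the first coordinate on $W$. Since $\sum_jo(\Gamma_j)\le2o(W)$, the above bounds give
\begin{equation}\label{chain}
|W|\le2|I|+2e(I)+4o(W),\qquad k(I)\le2+e(I)+4o(W).
\end{equation}
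If $W$ meets the plane of some cut outside that cut, then $e(I)+o(W)\ge1$, and so
\begin{equation}\label{chain2}
k(I)\le6\bigl(e(I)+o(W)\bigr).
\end{equation}

In the regular case, a shortest sequence of light circuits linking $\pi$ to a given edge or vertex of $\cA$ outside $\pi$ is a chain. By \eqref{chain}, $\pi\cup W$ is a witness. This proves (a).

For (b) we may assume $k\ge1$. In the regular case choose, for every cut, a chain linking $\pi$ to another vertex of its plane. Among the corresponding intervals take a minimal subfamily with the same union. Ordered from left to right, its odd members are pairwise disjoint, and so are its even members. One of these two families covers at least $k/2$ cuts. The union of $\pi$ and the chains of that family is a witness by \eqref{chain}, and its cost is at least $k/12$ by \eqref{chain2}.

In the irregular case there is a light circuit through both sides, or else a chain which joins the two sides and avoids $\pi$. Either is a chain that spans the slab and satisfies \eqref{chain2}. Its union with $\pi$ is the required witness.
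\end{proof}

\subsection{Estimates for irreducible pieces}
Consider the following sets of pairs $(\pi,E)$. On $\cD$ no cut is clean. On $\cW_q$ there is a witness of cost at least $q$. On $\cR_r$ the cluster reaches distance $r$ from a fixed vertex terminal. For a set $\mathcal S$ of pairs put
\[
\mu_n(\mathcal S)=\sum_{(\pi,F)}2^k(2\eps)^{e(\pi)}\,
\PP\bigl((\pi,E)\in\mathcal S\cap\cD\bigm|E\cap\pi=F\bigr).
\]
The sum runs over marked paths of width $n$ with the fixed vertex as one terminal and with an arbitrary other terminal. By \eqref{Ybd} and Lemma~\ref{l:loc}(b), $\mu_n(\mathcal S)$ bounds the total contribution of $\mathcal S$ to the kernels.

\begin{proposition}\label{p:gap}
For $j\in\{0,1,2\}$, $r\ge0$ and every box $H$,
\[
\mu_n(\cW_j\cap\cR_r)\le C\eps^je^{-cr}\,2.3^n,\qquad |J^H[n]|\le C|H|^3\,2.3^n .
\]
\end{proposition}
\begin{proof}
There are at most $C^{n+q}$ connected sets $B$ through a given vertex with $|B|\le3(n+q)$. For each of them there are at most $4^{|B|}$ choices of $\pi$ and $E\cap B$. If $B$ has cost $q$, such a choice contributes at most $2^n(2\eps)^{e(\pi)}p^{o(B)}\le2^n(2\eps)^q$. Summing over the cost, we find $C_0>1$ such that
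\begin{equation}\label{peierls}
\mu_n(\cW_q)\le C_0^n(C_0\eps)^q,\qquad q\ge0.
\end{equation}

Call a marked path \emph{sparse} if $e(\pi)\le\delta n$ and $k\le12\delta n$. Such a path has at most $(1+\delta)n$ steps. All but at most $\delta n$ of them go to the right, and there are two choices for a step to the right. At most $2e(\pi)$ vertices of $\pi$ share their plane with another vertex of $\pi$. So the marking changes at most $2(k+2e(\pi))+1\le28\delta n+1$ times along $\pi$. We can therefore fix $\delta\in(0,1/3)$ so small that
\begin{equation}\label{sparse}
\sum_{(\pi,F)\text{ sparse}}2^k\le C\,2.1^n.
\end{equation}
Fix $\eps_1$ with $(C_0\eps_1)^\delta\le1/(3C_0)$. For $\eps\le\eps_1$, \eqref{peierls} gives
\begin{equation}\label{costly}
\mu_n(\cW_{\max(q,j)})\le(\eps/\eps_1)^je^{-q},\qquad q\ge\delta n.
\end{equation}

If $r\ge6n$, then $\cR_r\subset\cW_{r/6}$ by Lemma~\ref{l:wit}(a), and \eqref{costly} proves the first claim. For $r<6n$ it suffices to show that $\mu_n(\cW_j)\le C\eps^j2.2^n$. By \eqref{costly} we may discard $\cW_{\max(\delta n,j)}$. On the rest of $\cW_j\cap\cD$ all witnesses have cost less than $\delta n$, so the marked path is sparse by Lemma~\ref{l:wit}(b). If $e(\pi)\ge j$, its weight contains the factor $(2\eps)^j$. Otherwise some witness contains an error outside $\pi$. This error is within distance $4n$ of the terminal, which has conditional probability at most $Cn^3\eps^2$. Now apply \eqref{sparse}.

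If both terminals are sides, the positions of the components of a witness add a factor $|H|^3$ to \eqref{peierls}, and the starting point adds a factor $|H|$ to \eqref{sparse}. The same argument with $j=0$ gives the bound for $J^H[n]$.
\end{proof}

\subsection{Properties of the kernels}
By Proposition~\ref{p:gap}, the kernels are holomorphic for $|x|<0.42$, $1/2<|v|<1$, and
\[
|K^H(\xi,\xi')|\le Ce^{-c|\xi-\xi'|},\qquad |L^H(\xi)|+|R^H(\xi)|\le C.
\]
All estimates of this subsection are uniform in that domain.

\begin{lemma}\label{l:box}
Let $H\subset H'$, let $\xi,\xi'\in H$, and let $\xi$ have distance at least $r$ from $H'\setminus H$. Then $K^H(\xi,\xi')$, $L^H(\xi)$ and $R^H(\xi)$ change by $O(e^{-cr})$ when $H$ is replaced by $H'$.
\end{lemma}
\begin{proof}
Use the same errors for both boxes, and set $Y^H=0$ if $\pi$ leaves $H$. If the cluster for $H'$ stays in $H$, then $Y^H=Y^{H'}$ by Lemma~\ref{l:loc}(a), applied to all parts. A cut which is clean for $H'$ is also clean for $H$. So the coefficients of $x^n$ differ by at most $2\mu_n(\cR_r)$, computed for $H'$.
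\end{proof}

Hence the kernels extend to infinite boxes by passing to the limit. For $H=\ZZ^m$, the functions $L^H$ and $R^H$ become constants $\ell_-$ and $\ell_+$. The kernel $K^H$ becomes a convolution kernel $K^\infty$ which is even in each coordinate. We write $a=a(x,v)$ for its total mass, and put $x_0=1/3$, $v_0=\sqrt{2/3}$.

\begin{lemma}\label{l:exp}
There are kernels $K_0^H,K_1^H=O(e^{-c|\xi-\xi'|})$, whose entries depend neither on $p$ nor on the time interval of $H$, such that
\[
K^H=K_0^H+\eps K_1^H+O(\eps^2e^{-c|\xi-\xi'|}).
\]
The kernel $K_0^H$ preserves $t$ and has nonnegative coefficients, which increase with $H$. The kernel $K_1^H$ changes $t$ by $\pm1$, is odd in $v$, and vanishes if $m=1$. With $b=2v^2x/(1-2v^2x)$ we have $a=a_0+O(\eps)$ and
\begin{equation}\label{expl}
a_0=\Bigl(\frac1{(1-x)^2}-1\Bigr)b,\qquad
\ell_-=\frac b{1-x}+O(\eps),\qquad
\ell_+=\frac x{1-x}+a_0+O(\eps).
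\end{equation}
If $m=1$, these errors are $O(p)$. If $m=2$, then $a=a_0+2\eps\kappa+O(\eps^2)$, where $\kappa=\sum_yK_1^\infty(0,(y,1))$ satisfies $\kappa_0:=\kappa(x_0,v_0)>0$.
\end{lemma}
\begin{proof}
Deleting errors outside $\pi$ can only shrink the cluster. This has two consequences. First, $Y(\pi,F)\ne0$ implies $(\pi,E)\in\cD$ whenever $E\cap\pi=F$. Second, $Y(\pi,E)=Y(\pi,F)$ if $o(\cA)=0$, by Lemma~\ref{l:loc}(a).

Outside $\cW_2$ we have $e(\pi)\le1$ and, by Lemma~\ref{l:wit}(a), $o(\cA)=0$. For $e(\pi)\le1$ we also have $\PP(E\cap\pi=F)=p^{|F|}(1+O(np))$. By Proposition~\ref{p:gap} we may therefore, up to the stated error, keep only the paths with $e(\pi)\le1$ and give them the weights $p^{|F|}Y(\pi,F)$. Those with $e(\pi)=0$ define $K_0^H$, and those with $e(\pi)=1$ define $\eps K_1^H$.

Such a path has no step to the left and has $e(\pi)$ time edges, so it is a shortest path between its vertex terminals. Every cycle then satisfies $w_F(\gamma)\ge|\pi\oplus\gamma|-|\pi|\ge0$. The minimisers of $w_F$ with boundary $\{s_-,s_+\}$ are exactly the shortest paths containing $F$. If $N(F)$ is their number, then
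\begin{equation}\label{geo}
p^{|F|}X(\pi,F)=\eps^{e(\pi)}v^{2|F|-e(\pi)}/N(F).
\end{equation}
This proves the claims about the dependence on $p$ and on the time interval, and the oddness of $K_1^H$.

Let $e(\pi)=0$. Every path counted by $N(F)$ passes through all cuts of $\pi$, so \eqref{geo} factorises at the cuts. Hence $Y(\pi,F)=0$ unless there is no cut, that is, unless $F$ is a final segment of $\pi$. Summing over $\pi$ cancels $N(F)$. Thus $K_0^H$ counts the possible final segments with weight $x^nv^{2|F|}$. In the infinite lattice an unmarked stretch of length $j$ has $j+1$ possible endpoints, and a marked one has $2^j$ shapes. This gives $a_0$.

The same argument with $\cW_1$ in place of $\cW_2$ gives $\ell_\pm$. Here an unmarked stretch ending at a side is counted once for each length. If $m=1$, all costs are even, so $\cW_1=\cW_2$.

Finally let $m=2$, $v=v_0$ and $0<x<x_0$, so that $0<a_0<1$. Sum $x^nv^{2|F|-1}/N(F)$ over the marked paths from the origin which start unmarked, end marked, have excess $1$ and increase $t$. By \eqref{mob} the result is $\kappa/(1-a_0)^2$. All terms are nonnegative. Keep only the paths in which one of the parts between consecutive cuts is a translate of
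\[
(0,0,0),\ (1,1,0),\ (1,1,1),\ (2,2,1),
\]
with the last two edges marked. For these paths the time edge belongs to $F$, so $N(F)$ again factorises at all cuts. They contribute $x^2v^3/(1-a_0)^2$. Letting $x\uparrow x_0$ gives $\kappa_0\ge x_0^2v_0^3$.
\end{proof}

\section{Resolvent estimates and the proof of the main results}\label{s:an}
By \eqref{expl}, the equation $a_0=1$ is equivalent to $(1-x)^2=2v^2x$, and for $v=\pm v_0$ its roots are $1/3$ and $3$. By Rouch\'e's theorem, for $v$ in fixed small discs around $\pm v_0$ the function $1-a$ has exactly one zero $x(v)$ in $|x|\le2/5$. This zero is simple, holomorphic in $v$ and real for real $v$. It is within $O(\eps)$ of the zero of $1-a_0$. At $(x_0,v_0)$ and in the limit $p\to0$ we have
\begin{equation}\label{values}
x\,\partial_xa=18/5,\qquad\ell_-=6/5,\qquad\ell_+=3/2.
\end{equation}

\subsection{Uniform bounds for the resolvent}
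We have to exclude that the boundary of $H$ produces a singularity closer to the origin than $x(v)$. Let
\[
G(x,v)=\sup_H\|(I-K^H(x,v))^{-1}\|_{\ell^2(H)}\in(0,\infty],
\]
where the supremum is over finite boxes. Between vertex terminals we have $n\equiv y-y'$ and $n-\Delta\equiv t-t'$ modulo $2$. So changing the sign of $x$ or of $v$ conjugates $K^H$ by $(-1)^y$ or by $(-1)^t$. Hence $G$ is even in each variable.

\begin{lemma}\label{l:near}
If $\eta$ is a sufficiently small constant, then $G(x,v)\le C/|x-x(v)|$ whenever $|x-x_0|\le\eta$, $|v-v_0|\le\eta$ and $|x|<|x(v)|$.
\end{lemma}
\begin{proof}
Extend $f\in\ell^2(H)$ by zero and put $\cE_y=\sum_\xi|f(y+1,t)-f(y,t)|^2$. Let $D_y(\xi)\ge1$ be the distance from $y$ to the complement of the $y$-interval of $H$. Define $\cE_t$ and $D_t$ analogously. For $m=1$ all terms referring to time are absent. By the Cauchy--Schwarz inequality, $|f(\xi)|^2$ is at most $D_y(\xi)$ times the contribution of its time layer to $\cE_y$. Using $2|f(\xi)f(\xi')|\le|f(\xi)|^2+|f(\xi')|^2$, we obtain
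\begin{equation}\label{hardy}
|V(\xi,\xi')|\le\tau e^{-c(D_y(\xi)+|\xi-\xi'|)}\quad\Longrightarrow\quad|\langle f,Vf\rangle|\le C\tau\cE_y ,
\end{equation}
and likewise with $t$ in place of $y$.

Let $Q=K_0^H(x_0,v_0)$ and $Q^\infty=K_0^\infty(x_0,v_0)$. The matrix $Q$ is nonnegative, and its row and column sums $r_\xi,c_\xi$ are at most $a_0(x_0,v_0)=1$. Its entries between neighbours in the $y$-direction are at least $x_0^3v_0^2$. Also $r_\xi\le1-x_0^3v_0^2$ if $D_y(\xi)=1$. Therefore
\[
\Re\langle f,(I-Q)f\rangle=\frac12\sum_{\xi,\xi'}Q(\xi,\xi')|f(\xi)-f(\xi')|^2
+\sum_\xi\Bigl(1-\frac{r_\xi+c_\xi}2\Bigr)|f(\xi)|^2\ge c\,\cE_y .
\]
Let $\varphi,\psi$ be the Fourier variables dual to $y,t$. The symbol of $I-Q^\infty$ is $O(1-\cos\varphi)$. Letting $p\to0$ in Lemma~\ref{l:box} shows that \eqref{hardy} applies to $Q^\infty-Q$. Hence $|\langle f,(I-Q)f\rangle|\le C\cE_y$.

Let $\tilde H$ be the box $H$ with its time interval replaced by $\ZZ$. On $H$ we write
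\begin{gather*}
I-K^H=(I-Q)+(Q^\infty-K^\infty)-V_t-V_y,\\
V_t=K^H-K^{\tilde H},\qquad V_y=(K^{\tilde H}-Q)-(K^\infty-Q^\infty).
\end{gather*}
By Lemma~\ref{l:box}, the entries of $V_t$ and $V_y$ are $O(e^{-cD_t})$ and $O(e^{-cD_y})$. By Lemma~\ref{l:exp} and Cauchy's estimates, they are also $O(\eps^2e^{-c|\xi-\xi'|})$ and $O((\eta+\eps)e^{-c|\xi-\xi'|})$. Taking weighted geometric means and using \eqref{hardy}, we get
\[
|\langle f,V_tf\rangle|\le C\eps^{3/2}\cE_t,\qquad|\langle f,V_yf\rangle|\le C\sqrt{\eta+\eps}\;\cE_y .
\]
By Lemma~\ref{l:exp} and evenness in each coordinate, the symbol of $Q^\infty-K^\infty$ is
\[
1-a+O(\eta+\eps)(1-\cos\varphi)+2\eps\bigl(\kappa_0+O(\eta+\eps)\bigr)(1-\cos\psi).
\]
Altogether $\langle f,(I-K^H)f\rangle=(1-a)\|f\|^2+\zeta$, where
\[
\zeta=\langle f,(I-Q)f\rangle+\eps\kappa_0\cE_t+O(\sqrt{\eta+\eps})(\cE_y+\eps\cE_t).
\]
Since $\kappa_0>0$, for small $\eta$ and $\eps$ the number $\zeta$ lies in a fixed sector $|\arg\zeta|\le\pi/2-c$. On the other hand, \eqref{values} gives
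\[
1-a=\bigl(1-x/x(v)\bigr)\bigl(18/5+O(\eta+\eps)\bigr),
\]
so $|\arg(1-a)|\le\pi/2+O(\eta+\eps)$. It follows that $|\langle f,(I-K^H)f\rangle|\ge c|1-a|\,\|f\|^2$, which proves the lemma.
\end{proof}

\begin{lemma}\label{l:far}
For fixed $\eta>0$ there is $\eta'>0$ such that $G\le C$ for $|x|\le x_0+\eta'$, $\bigl||v|-v_0\bigr|\le\eta'$, outside the $\eta$-neighbourhoods of the four points $(\pm x_0,\pm v_0)$.
\end{lemma}
\begin{proof}
Every row and every column of $K_0^H$ has an entry between neighbours in the $y$-direction. By the description of $K_0^H$ in the proof of Lemma~\ref{l:exp}, this entry contains the monomials $x^3v^2$, $x^3v^4$ and $x^5v^2$. Schur's test gives
\[
\|K^H\|\le a_0(|x|,|v|)-|x^3v^2|\bigl(1+|v|^2+|x|^2-|1+v^2+x^2|\bigr)+C\eps .
\]
For $|x|\le x_0$, $|v|=v_0$ and $\eps=0$, the right-hand side is less than $1$ except at the four points. By compactness, $\|K^H\|\le1-c$ on the stated set when $\eta'$ and $p$ are small.
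\end{proof}

\subsection{The contribution of the boundary}
Let $D(\xi)$ be the distance from $\xi$ to $\ZZ^m\setminus H$, and let $|\partial H|$ be the number of points with $D=1$.

\begin{lemma}\label{l:bulk}
If $G=G(x,v)<\infty$, then $|1-a|^{-1}\le G$ and
\[
\Bigl|\bigl(L^H,(I-K^H)^{-1}R^H\bigr)-|H|\frac{\ell_-\ell_+}{1-a}\Bigr|\le C|\partial H|\,G^{3/2}.
\]
\end{lemma}
\begin{proof}
Lemma~\ref{l:box} and the decay of the kernels give
\begin{equation}\label{bdry}
|(K^H-K^\infty)(\xi,\xi')|\le Ce^{-c(D(\xi)+|\xi-\xi'|)},\qquad\xi,\xi'\in H.
\end{equation}
In large boxes the constant function is therefore an approximate eigenvector of $K^H$ with eigenvalue $a$. This gives the first claim.

Put $u=1+|1-a|^{-1/2}$. Fix a smooth function $\chi_0:\mathbb R\to[0,1]$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. If the $y$-interval of $H$ is $\{y:y_-<y<y_+\}$, let
\[
\chi(\xi)=\chi_0\Bigl(\frac{y-y_-}u\Bigr)\chi_0\Bigl(\frac{y_+-y}u\Bigr),
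\]
multiplied for $m=2$ by the analogous factors in $t$. Then $\chi$ vanishes outside $H$, equals $1$ where $D\ge u$, is $O(D^2/u^2)$, and has second derivatives $O(u^{-2})$. Using the evenness of $K^\infty$ and \eqref{bdry}, we get
\[
|K^H\chi-a\chi|\le Cu^{-2}e^{-cD/u}\quad\text{on }H,
\]
and the same holds for the transpose of $K^H$. Put $f_\pm=\ell_\pm\chi/(1-a)$. By Lemma~\ref{l:box}, the residuals
\[
\rho_+=R^H-(I-K^H)f_+,\qquad\rho_-=L^H-(I-K^H)^\top f_-
\]
are $O(e^{-cD/u})$. Now
\[
\bigl(L^H,(I-K^H)^{-1}R^H\bigr)=(L^H,f_+)+(f_-,\rho_+)+\bigl(\rho_-,(I-K^H)^{-1}\rho_+\bigr).
\]
Since $\sum_\xi e^{-cD(\xi)/u}\le Cu|\partial H|$, the right-hand side differs from $|H|\ell_-\ell_+/(1-a)$ by $O(u|\partial H|G)$. Finally $u\le CG^{1/2}$, because $a$ is bounded.
\end{proof}

\begin{proof}[Completion of the proof of Theorems~\ref{t:1}--\ref{t:3}]
Consider $-\log(v\,x(v))$ as a function of $\log v$. In the limit $p\to0$, the equation $(1-x)^2=2v^2x$ shows that its first two derivatives are
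\[
\frac{2(1-x)}{1+x}-1\qquad\text{and}\qquad\frac{8x(1-x)}{(1+x)^3}.
\]
At $v_0$ they equal $0$ and $3/4$. So for small $p$ there is a real critical point $v_*=v_0+O(\eps)$, with second derivative $\sigma^2=3/4+O(\eps)$. Put
\[
x_*=x(v_*),\qquad\Lambda=\frac{(v_*x_*)^2}p,\qquad
A(v)=\frac{\ell_-\ell_+}{x\,\partial_xa}\Big|_{x=x(v)} .
\]
Then $p\Lambda=2/27+O(\eps)$ and, by \eqref{values}, $A(v_*)=1/2+O(\eps)$. For $m=1$ all these errors are $O(p)$. For $v=v_*e^{i\theta}$ with $\theta$ small,
\begin{equation}\label{saddle}
v\,x(v)=v_*x_*\exp\bigl(\sigma^2\theta^2/2+O(|\theta|^3)\bigr).
\end{equation}
We fix $\eta$ in Lemma~\ref{l:near} so small that $|x(v)|\ge x_*e^{\theta^2/4}$ whenever $v=v_*e^{i\theta}$ and $|v-v_0|\le\eta$.

Now let $v=\pm v_*e^{i\theta}$ with $|\theta|\le\pi/2$, and consider the circle $|x|=x_*e^{c_1\theta^2-1/d}$. Here $c_1\in(0,1/4]$ is so small that the radius is at most $x_0+\eta'$. By Lemmas~\ref{l:near} and~\ref{l:far}, $G$ is finite on and inside this circle. It is bounded there by a constant, except possibly near the points $\pm x(v_*e^{i\theta})$, where it is at most $C$ divided by the distance to them. These points lie at distance at least $c/d$ outside the circle. Hence $G\le Cd$ on the circle, and $\oint G^{3/2}|dx|\le C\sqrt d$. Cauchy's formula, \eqref{ren}, Proposition~\ref{p:gap} and Lemma~\ref{l:bulk} now give
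\begin{equation}\label{Md}
\frac{2M_d(v)}{|H|}=[x^d]\frac{\ell_-\ell_+}{1-a}
+O\bigl(d^{-1/2}x_*^{-d}e^{-c_1\theta^2d}\bigr)+O(2.8^d).
\end{equation}
We have used that $|\partial H|/|H|\le C/d$ and $|H|^2\,2.3^d\le C\,2.8^d$ under the assumptions of the theorems. Note that $x_*^{-1}>2.9$ for small $p$.

Fix a small $\theta_0>0$. For $|\theta|>\theta_0$ the coefficient in \eqref{Md} is $O(x_*^{-d}e^{-cd})$, because $|1-a|^{-1}\le G$. For $|\theta|\le\theta_0$ we move the contour to $|x|=2/5$ and find that it equals $A(v)x(v)^{-d}+O(2.5^d)$.

Let $g$ be holomorphic on $1/2<|v|<1$ and bounded by $\|g\|$, and put
\[
\mathcal I(g)=\frac1{2\pi i}\oint_{|v|=v_*}M_d(v)(\eps/v)^dg(v)\frac{dv}v .
\]
By the definition of $M_d$, the choice $g=(v/\eps)^k$ gives $\mathcal I(g)=\PP(\Delta=k)$. By \eqref{saddle}, \eqref{Md} and Laplace's method, the right half of the circle contributes
\begin{equation}\label{half}
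\frac{|H|A(v_*)}{2\sigma\sqrt{2\pi d}}\,\Lambda^{-d/2}\bigl(g(v_*)+O(\|g\|d^{-1/2})\bigr),
\end{equation}
uniformly in $p$.

Let $m=1$. Then $M_d$ is even, so for odd $g$ the two halves contribute equally. We have $P_{d,1}=\mathcal I(g)$ for
\[
g(v)=\sum_{j\ge0}(\eps/v)^{2j+1}=\frac{\eps v}{v^2-p},
\]
and $\|g\|\le Cg(v_*)$. Since $|H|=d+1$ and $\eps=v_*x_*\Lambda^{-1/2}$, Theorem~\ref{t:1} follows with $\Lambda_1=\Lambda$ and
\[
C_1=\frac{A(v_*)\,x_*v_*^2}{\sigma\sqrt{2\pi}\,(v_*^2-p)}=\frac1{\sqrt{54\pi}}+O(p).
\]

Let $m=2$. By Lemma~\ref{l:exp}, $a(x,v)-a(x,-v)=4\eps\kappa(x,v)+O(\eps^2)$. For $v=v_*e^{i\theta}$ with $|\theta|\le\theta_0$ this implies
\[
x(-v)-x(v)=\eps\Bigl(\frac{4\kappa_0}{\partial_xa_0(x_0,v_0)}+O(\theta_0+\eps)\Bigr).
\]
As $\kappa_0>0$, we get $|x(-v)|\ge|x(v)|+c\eps\ge x_*+c\eps$. For fixed $p$, the main term of \eqref{Md} on the left half of the circle is thus exponentially smaller than $x_*^{-d}$. Hence $\mathcal I(g)$ is given by \eqref{half}, with an error constant depending on $p$. Theorem~\ref{t:2} follows on taking $g=\frac12+\sum_{j\ge1}(\eps/v)^j$ and $|H|=(d+1)T$.

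Finally, the choices $g=(v/\eps)^{\pm k}$ show in both models that
\[
\PP(\Delta=k)/\PP(\Delta=-k)\to(v_*^2/p)^k .
\]
This is Theorem~\ref{t:3}, with $\beta=v_*^2/p$.
\end{proof}

\section{Discussion}\label{s:dis}
The prefactor has a simple interpretation. A logical error can occur at about $|H|$ transversal positions, and the local limit estimate \eqref{half} for the gap contributes $d^{-1/2}$. The proof has two main ingredients.
\begin{itemize}
\item The irreducible pieces grow at most like $2.3^n$, whereas the full generating function grows roughly like $3^n$. This rests on the decomposition of minimisers into light circuits, which makes the factorisation at a clean cut exact.
\item For $p\to0$ the kernel is doubly substochastic at the critical point, so the boundary of the code repels the error string. Inequality \eqref{hardy} shows that this repulsion survives the signed corrections at positive $p$.
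\end{itemize}
Both steps require $p$ to be small. We have not computed $p_0$, and the value produced by the proof is far below the decoding threshold. We expect the same form of the asymptotics for all $p$ below the threshold, but our argument does not show this. Circuit-level noise is not covered either. The same is true of maximum-likelihood decoding, for which factorisation at a cut holds only approximately.

\end{document}
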